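\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfN}{\mathsf N}
\newcommand{\eu}{\mathrm e}
\newcommand{\Ha}{H_{\mathrm{amb}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Integrality and signs of the primitive Gromov--Witten invariants of Fano complete intersections}
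\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-exceptional Fano complete intersection of dimension $n\geq3$, the genus 0 Gromov--Witten invariants of $2k$ primitive classes are multiples of one number $F^{(k)}(0)$. Hu computed this number for $k=2$. He conjectured that $(-1)^kF^{(k)}(0)$ is a positive integer whenever dimension allows, apart from one zero for each cubic hypersurface.

We prove the integrality for all such complete intersections and all $k$, and the predicted zero for all cubics. For cubic fourfolds the numbers count rational curves through general points of $\PP^5$.

We prove the strict sign when one of the degrees is some $d\neq3$ and the Fano index is at least $n/2+2d$. This holds for all $k$ if $n$ is even, and for $k\leq b_n/4+1$ if $n$ is odd. The proof shows that $(-1)^kF^{(k)}(0)$ then counts rational curves through $k$ double points of a singular complete intersection.
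\end{abstract}

\tableofcontents

\section{Introduction}

The quantum cohomology of a Fano complete intersection has an ambient part, which is given by the mirror theorem \cite{Giv96}, and a part involving primitive classes. The study of the latter began with the 3-point invariants \cite{Bea95,CJ99}. Hu \cite{Hu} used the monodromy group to reduce the whole genus 0 theory to one sequence of rational numbers $F^{(k)}(0)$, and he computed its first nontrivial term. Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} later gave an algorithm in all genera. The localization method of Fan and Lee \cite[Remark 1.2]{FL} also reaches primitive insertions, under a degree bound.

These procedures involve denominators and cancellations, so they do not show whether the output is an integer or what its sign is. Here we address both questions by giving the numbers $F^{(k)}(0)$ a geometric meaning.

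\subsection{Main results}

Let $X\subset\PP^{n+r}$ be a smooth complete intersection of dimension $n\geq3$ and multidegree $\mathbf d=(d_1,\dots,d_r)$, with all $d_i\geq2$. We assume that the index $\sfa=n+r+1-\sum d_i$ is positive. We also assume that $X$ is \emph{non-exceptional}, that is, neither a quadric nor an even dimensional intersection of two quadrics. Put $m=\operatorname{rank}H^n_{\mathrm{prim}}(X)$.

The genus 0 potential $F$, with the Novikov variable set to 1, depends on the primitive variables only through one quadratic form $s$. Write
\[
F=\sum_k\frac{s^k}{k!}F^{(k)}(t^0,\dots,t^n),
\]
where $t^c$ is dual to the $c$-th power of the hyperplane class $h$. The invariant of primitive classes $\alpha_1,\dots,\alpha_{2k}$ is $F^{(k)}(0)$ times the sum, over all pairings, of $\pm\prod(\alpha_i,\alpha_j)$ \cite[\S4.4]{Hu}. Call $k\geq2$ \emph{admissible} if
\[
\beta(k)=\frac{(n-2)k-n+3}{\sfa}
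\]
is an integer and, for odd $n$, $k\leq m/2$. For other $k$ one has $F^{(k)}(0)=0$.

\begin{conjecture}[{Hu \cite[\S10.4]{Hu}}]\label{conj}
For admissible $k$, the number $(-1)^kF^{(k)}(0)$ is a positive integer, except that $F^{(n+1)}(0)=0$ for cubic hypersurfaces.
\end{conjecture}

Hu proved the integrality for odd $n$, and explained why his argument fails for even $n$. His results also give the conjecture for $\mathbf d=(2,2)$, for cubic threefolds, for $k=2$ when $\beta(2)\leq2$, and in finitely many computed cases. We prove the integrality in general.

\begin{theorem}[= Theorem \ref{thm-int}]\label{main-int}
For every $X$ as above and every $k\geq2$, the number $F^{(k)}(0)$ is an integer. So are all derivatives $\partial_{t^{c_1}}\cdots\partial_{t^{c_l}}F^{(k)}(0)$.
\end{theorem}

\begin{theorem}[= Corollary \ref{cor-cubic}]
For a cubic hypersurface of dimension $n\geq4$ we have $F^{(n+1)}(0)=0$. If $n=4$ and $k=3j+2$, then $(-1)^kF^{(k)}(0)$ is the number of rational curves of degree $2j+1$ through $k$ general points of $\PP^5$. Conjecture \ref{conj} holds for cubic fourfolds.
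\end{theorem}

The remaining results hold in the range
\begin{equation}\label{range}\tag{R}
n\text{ is even},\qquad\text{or}\qquad\mathbf d=(3),\qquad\text{or}\qquad k\leq m/4+1 .
\end{equation}

\begin{theorem}[= Theorems \ref{thm-nonneg} and \ref{thm-strict}, with Theorem \ref{thm-comp}]\label{main-sign}
Suppose that $\mathbf d\neq(2,2)$ has an entry $d\neq3$ with $\sfa\geq n/2+2d$. Let $k\geq2$ satisfy \eqref{range}. Then $(-1)^kF^{(k)}$ has non-negative Taylor coefficients, and $(-1)^kF^{(k)}(0)>0$ if $k$ is admissible.
\end{theorem}

So for each multidegree other than $(3,\dots,3)$, Conjecture \ref{conj} holds in all but finitely many even dimensions. For hypersurfaces of degree $d\geq4$ the hypothesis reads $n\geq6d-4$.

These theorems rest on a formula for $F^{(k)}$. If one equation of the complete intersection is singular at $k$ points, then its restriction to a rational curve through these points has $k$ double zeros. Sections with $k$ double zeros form a vector bundle on a modification of $\Mbar_{0,k}(\PP^{n+r},\beta)$. This bundle exists for every $k$, even when no equation is singular at $k$ general points. Its Euler class defines numbers $\sfN_{k,\beta}$ (Definition \ref{def-N}).

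\begin{theorem}[= Theorem \ref{thm-comp}]
Suppose that $X$ is neither a cubic threefold nor of type $(2,2)$, and that $k\geq2$ satisfies \eqref{range}. Then
\[
\partial_{t^{c_1}}\cdots\partial_{t^{c_l}}F^{(k)}(0)=(-1)^k\sum_\beta\sfN_{k,\beta}(c_1,\dots,c_l).
\]
\end{theorem}

We do not prove all of Conjecture \ref{conj}. The sign remains open for small index, for $\mathbf d=(3,\dots,3)$ apart from the cases named above, and for odd $n$ with $k>m/4+1$. By Proposition \ref{prop-enum}, a solution of the following problem for a given multidegree gives the weak sign in the range \eqref{range}.

\begin{problem}
For each admissible $k$, find a complete intersection with $k$ double points that satisfies the hypotheses of Proposition \ref{prop-enum}.
\end{problem}

This is a singular version of the dimension problem for spaces of rational curves studied in \cite{HRS,RY}.

Section \ref{sec-recap} collects the known facts that we use. In Section \ref{sec-N} we define the numbers $\sfN_{k,\beta}$ and show that they solve Hu's reduced WDVV equations. In Section \ref{sec-comp} we identify them with Gromov--Witten invariants and treat the cubics. Sections \ref{sec-int} and \ref{sec-pos} prove integrality and positivity.

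\subsection{Notations and conventions}

\begin{enumerate}
\item We work over $\CC$. We write $\PP=\PP^{n+r}$, $\mathbf d!=\prod d_i!$ and $\mathbf d^{\mathbf d}=\prod d_i^{d_i}$. The Euler class is denoted by $\eu$.
\item $\Ha$ is the span of $1,h,\dots,h^n$, with pairing $g_{bc}=\deg X\cdot\delta_{b+c,n}$. Subscripts on a series denote derivatives. Repeated indices $e,f$ are summed from $0$ to $n$.
\item The order of the degrees is arbitrary, and $d=d_1$. The letter $Y$ denotes a complete intersection of multidegree $(d_2,\dots,d_r)$, with $Y=\PP$ if $r=1$.
\item Except in Theorem \ref{thm-int}, we leave aside $\mathbf d=(2,2)$ and the cubic threefold. Thus \emph{either $\sfa\leq n-2$, or $X$ is a cubic with $n\geq4$.}
\end{enumerate}

\section{Recap of the symmetric reduction}\label{sec-recap}

We use three facts.

\medskip\noindent
(H1) \cite[\S\S4.1--4.2]{Hu}. Let $F(t^0,\dots,t^n,s)$ be a potential on $H^*(X)$ with unit $\partial_{t^0}$. The WDVV equation for $F$ is equivalent to that for $F^{(0)}$ together with
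\begin{align}
F_{bce}g^{ef}F_{sf}+2sF_{sbc}F_{ss}&=F_{sb}F_{sc}\qquad(0\leq b,c\leq n),\label{E1}\\
F_{se}g^{ef}F_{sf}+2sF_{ss}^2&=0.\label{E2}
\end{align}
For odd $n$ these are read modulo $s^{m/2}$. The proof is a formal computation, valid for any such potential.

\medskip\noindent
(H2) \cite[\S5.2, \S7]{Hu}. Equations \eqref{E1} and \eqref{E2}, the dimension constraint and the divisor equation determine $F^{(1)}$ from $F^{(0)}$. For a cubic with $n\geq4$ they determine $F$ from $F^{(0)}$ and $F^{(2)}(0)$, and the Gromov--Witten value is $F^{(2)}(0)=1$.

\medskip\noindent
(H3) \cite[\S\S9--10]{Giv96}, \cite[\S6.2]{Hu}. Restrict to the $t^1$-axis. Put $q=e^{t^1}$ and $\tilde h=h-F^{(1)}_1$. Then $\tilde h=h$ if $\sfa\geq2$, and $\tilde h=h+\mathbf d!\,q$ if $\sfa=1$. The operator $\nabla=z\partial_{t^1}+\tilde h\star$ satisfies
\begin{equation}\label{qde}
\nabla^{n+1}1=\mathbf d^{\mathbf d}q\prod_{i=1}^r\prod_{j=1}^{d_i-1}\Big(\nabla+\frac{jz}{d_i}\Big)1 .
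\end{equation}
In particular, the ambient small quantum ring is generated by $\tilde h$ and is isomorphic to $\CC[\epsilon]/(\epsilon^{n+1-\sfa})\oplus\CC^{\sfa}$.

\section{Euler numbers of curves through double points}\label{sec-N}

\subsection{The kernel bundle}

Let $\beta\geq1$ and $\Mbar=\Mbar_{0,k+l}(\PP,\beta)$, with universal curve $\pi$ and universal map $f$. We call the first $k$ markings $x_i$ \emph{special}, and the other markings $y_j$ \emph{ordinary}. Put
\[
L=f^*\mathcal O(d),\qquad V=\pi_*L,\qquad V'=\bigoplus_{i\geq2}\pi_*f^*\mathcal O(d_i).
\]
Suppose $2k\leq d\beta+1$. Over the maps with smooth domain, $\pi_*L(-2\sum x_i)$ is a subbundle of $V$ of corank $2k$. Let $\Mt$ be the closure of its graph in the Grassmann bundle of $V$, and let $K\subset V$ be the tautological subbundle on $\Mt$. Euler classes of non-locally free direct images are defined in a similar way in genus one \cite{VZ}.

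\begin{definition}\label{def-N}
For $\mathbf c=(c_1,\dots,c_l)$ put
\[
\Omega=\eu(V')\prod_{i=1}^k\frac{\mathrm{ev}_{x_i}^*h^{n+1}}{\deg Y}\prod_{j=1}^l\mathrm{ev}_{y_j}^*h^{c_j},
\qquad
\sfN_{k,\beta}(\mathbf c)=\int_{\Mt}\eu(K)\,\Omega .
\]
We set $\sfN_{k,\beta}=0$ if $2k>d\beta+1$. We let $\sfN_{0,0}$ be the classical triple intersection form of $X$.
\end{definition}

For $k=0$ these are the ambient invariants of $X$ \cite{KKP}. The number $\sfN_{k,\beta}(\mathbf c)$ vanishes unless
\begin{equation}\label{dim}
\sfa\beta+n-3=k(n-2)+\sum_j(c_j-1).
\end{equation}
The bundles $K$ and $V'$ pull back under forgetting an ordinary marking. Hence the fundamental class axiom and the divisor equation hold.

\begin{example}\label{ex-lines}
Let $k=\beta=1$. The lines through a point form a projective space with hyperplane class $\psi$. On it $K$ has Chern roots $2\psi,\dots,d\psi$. The sections of $\mathcal O(d_i)$ vanishing at the point have Chern roots $\psi,\dots,d_i\psi$. The insertion $h^c$ gives $\psi^{c-1}$. So $\sfN_{1,1}(\mathbf c)=\mathbf d!$ whenever all $c_j\geq1$ and \eqref{dim} holds.
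\end{example}

To describe $\Mt$ locally, consider $\mathcal C'=\operatorname{Proj}\bigoplus_j\pi_*L^j$. Since $R^1\pi_*L^j=0$, its formation commutes with base change. Its fibre is obtained from the domain $C$ by collapsing the connected subcurves on which $f$ is constant. At the image of $x_i$ the fibre looks like a union of $j_i\geq1$ coordinate axes, which we call the \emph{branches} at $x_i$.

Let $\mathcal I_i$ be the ideal of the section $x_i$ of $\mathcal C'$, and put $\mathcal J=\bigoplus_i\pi_*(L/\mathcal I_i^2L)$. The fibre $\mathcal J_f$ records the values at the $x_i$ and the first derivatives along all branches. Let $U\subset\Mbar$ be the open set where $V\to\mathcal J$ is surjective, and let $\mathcal K$ be the kernel sheaf. For $f\in U$, the image of $\mathcal K$ in $V_f$ is
\[
K_f^0=\ker(V_f\to\mathcal J_f).
\]

We call $f$ a \emph{two-branch map at $x_i$} if $C$ is a chain of three components, only the middle one is contracted, and $x_i$ is the only marking on it.

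\begin{lemma}\label{lem-local}
Let $f\in U$.
\begin{enumerate}
\item[(i)] At every point of $\Mt$ over $f$, the fibre of $K$ contains $K^0_f$ with codimension $\sum(j_i-1)$.
\item[(ii)] If all $j_i=1$, then $\Mt\to\Mbar$ is an isomorphism near $f$.
\item[(iii)] Near a two-branch map, $\Mt$ is the blow-up of the ideal $(\xi_1,\xi_2)$ generated by the smoothing parameters of the two nodes. On an exceptional line, $K/K^0_f=\mathcal O(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local sections of $\mathcal K$ lie in $K$ on a dense open subset of $\Mt$, hence everywhere. This gives (i). In case (ii) the sheaf $\mathcal J$ is locally free. In case (iii), $\mathcal C'$ is locally $z_1z_2=\xi_1\xi_2$ and $x_i=(\xi_1,\xi_2)$. So $\mathcal I_i/\mathcal I_i^2$ is generated by $dz_1,dz_2$ with the relation $\xi_2dz_1+\xi_1dz_2=0$. It is therefore isomorphic to the ideal $(\xi_1,\xi_2)$, and $K/K^0_f$ is the tautological line in its two-dimensional fibre.
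\end{proof}

Remove from $C$ the maximal connected contracted subcurves that contain special markings. The connected components of the closure of the rest are the \emph{pieces} of $f$. On a piece $B$, the special markings and the nodes where a removed subcurve was attached form a divisor $D_B$. Then
\[
K^0_f=\bigoplus_BH^0(B,L(-2D_B)).
\]

Suppose that the points $p_i=f(x_i)$ are distinct. If a connected subcurve has degree $b\geq1$ and its image contains $j$ of the $p_i$, we call $db-2j$ its \emph{slack}.

\begin{lemma}\label{lem-slack}
If all slacks are at least $-1$, then $f\in U$. Suppose in addition that $y$ is a smooth point of $C$ that maps to no $p_i$ and lies on no subcurve of slack $-1$. Then some element of $K_f^0$ is nonzero at $y$.
\end{lemma}

\begin{proof}
A line bundle $M$ on a nodal tree has $H^1=0$ if its degree on every connected subcurve is at least $-1$. Indeed, let $B'$ be a connected component of the support of a nonzero section of $\omega\otimes M^{-1}$. Then $\deg\omega_{B'}\geq\deg M|_{B'}$, so $\deg M|_{B'}\leq-2$. Apply this to $L(-2D_B)$ and to $L(-2D_B-y)$ on each piece.
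\end{proof}

Fix a smooth $Y$ and distinct points $p_1,\dots,p_k\in Y$. Put
\[
Z=\{f\in\Mbar: f(C)\subset Y,\ f(x_i)=p_i\text{ for all }i\}.
\]
The equations of $Y$ give a section of $V'$, and $h^{n+1}/\deg Y$ is the point class of $Y$. So $\Omega$ is supported on $Z$. In computing integrals against $\Omega$ we may therefore work in a neighbourhood of $Z$.

\begin{lemma}\label{lem-general}
For general $p_i$ we have $Z\subset U$. Let $\Lambda$ be the union of the $p_i$ and of the images of all connected rational curves in $Y$ of slack $-1$ and degree at most $\beta$. Then $\dim\Lambda\leq1$. The sets $\Lambda$ attached to disjoint subsets of the points are disjoint.
\end{lemma}

\begin{proof}
An irreducible rational curve of degree $b\leq\beta$ through a general point of $Y$ is free \cite[II.3.10]{Kol}. If it passes through $j$ general points, then
\begin{equation}\label{free}
(\sfa+d)b+n-2\geq jn .
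\end{equation}
Let $\sfa\leq n-2$. For $d=2$ this gives $j\leq b$. For $d\geq3$, the inequality $2j\geq db+1$ would give $b(n-2)(d-2)\leq n-4$, which is false. So all slacks are non-negative, and $\Lambda=\{p_1,\dots,p_k\}$.

For a cubic, $Y=\PP$ is homogeneous. So the stable maps of degree $b$ through $j$ general points, if there are any, form a family of dimension $(n+2)b+n-2-jn$. This is negative if $2j\geq3b+2$. It equals $(4-n)(b-1)/2\leq0$ if $2j=3b+1$. Hence all slacks are at least $-1$, and $\dim\Lambda\leq1$. Disjointness follows by moving one of the two subsets by a general automorphism of $\PP$.
\end{proof}

\subsection{Integrals over boundary divisors}

\begin{proposition}\label{prop-bdry}
Let all $c_j\geq1$, and let $\mathcal D\subset\Mt$ be a prime divisor lying over the boundary of $\Mbar$. Then $\int_{\mathcal D}\eu(K)\Omega=0$, except in the following two cases.
\begin{enumerate}
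\item[(i)] $\mathcal D$ is the strict transform of a boundary divisor whose sides have data $(k_1,\beta_1,\mathbf c_1)$ and $(k_2,\beta_2,\mathbf c_2)$. The integral is
\[
\sfN_{k_1,\beta_1}(\mathbf c_1,e)\,g^{ef}\,\sfN_{k_2,\beta_2}(f,\mathbf c_2).
\]
\item[(ii)] $\mathcal D$ is the exceptional divisor over a stratum of two-branch maps at $x_i$. Count $x_i$ as a special marking of both branches, so that $k_1+k_2=k+1$. The integral is
\[
-\sfN_{k_1,\beta_1}(\mathbf c_1)\,\sfN_{k_2,\beta_2}(\mathbf c_2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take general points $p_i$. Suppose that the integral is nonzero. Then the image of $\mathcal D$ meets $Z$, so its general point $f$ lies in $U$. No special marking shares a connected contracted subcurve with another marking, because $\eu(V')\mathrm{ev}^*h^{n+2}=0$. Put $J=\sum(j_i-1)$. If $J=0$, then $\mathcal D$ is a strict transform by Lemma \ref{lem-local}(ii).

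\textsc{Step 1}: $J\geq1$. Let $\Pi$ be the fibre product over $\PP$ of the spaces $\Mt$ of the $J+1$ pieces. The evaluation maps are equivariant under the automorphisms of $\PP$, so $\dim\Pi=\dim\Mbar-2J$. After a generically finite modification, $\mathcal D$ maps to $\Pi$. By Lemma \ref{lem-local}(i), $K$ contains $\bigoplus K_B$ as a subbundle of corank $J$.

The classes $\eu(\bigoplus K_B)$ and $\Omega$ come from $\Pi$. The class $\eu(K/\bigoplus K_B)\cap[\mathcal D]$ has dimension $\dim\Mbar-1-J$. So its push-forward to $\Pi$ vanishes unless $J=1$ and $\mathcal D$ dominates $\Pi$. Then we are in case (ii), and the push-forward is $-[\Pi]$ by Lemma \ref{lem-local}(iii).

For $\nu=1,2$ let $V''_\nu\subset V'_\nu$ be the sections vanishing at the common point. Then
\[
\eu(V')\,h^{n+1}/\deg Y=\eu(V_1'')\,\eu(V_2'')\,h^{n+r}.
\]
On the diagonal of $\PP\times\PP$, the class $h^{n+r}$ is the product of two point classes. This proves (ii).

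\textsc{Step 2}: the value in (i). Let $K_1,K_2$ be the bundles of the two sides, with the node as an ordinary marking. By Lemmas \ref{lem-slack} and \ref{lem-general}, the difference of values $K_1\oplus K_2\to L_{\mathrm{node}}$ is surjective near $Z$. Its kernel is $K$.

Put $\lambda=c_1(L_{\mathrm{node}})$ and $b_\nu=\eu(K_\nu\otimes L_{\mathrm{node}}^{-1})$. Expanding $b_\nu$ in powers of $\lambda$, write $\eu(K_\nu)=\lambda A_\nu+b_\nu$. As polynomials in Chern classes,
\[
\eu(K)=\frac{\eu(K_1)\eu(K_2)-b_1b_2}{\lambda}=\lambda A_1A_2+A_1b_2+b_1A_2 .
\]
Multiply $A_\nu$ and $b_\nu$ by $\eu(V''_\nu)$ and by the insertions of side $\nu$. Push them forward to $\PP$ along the node, restrict to $Y$, and keep the same names. The integral becomes
\[
\int_Y(dh\,A_1A_2+A_1b_2+b_1A_2).
\]
The class $\eu(K_\nu\otimes L_{\mathrm{node}}^{-1})$ is supported where $K_\nu\to L_{\mathrm{node}}$ vanishes. So $b_\nu$ is supported on the set $\Lambda$ of side $\nu$, and its codimension is at least $n$. Write $b_\nu=dh\,b'_\nu$. Then $b_1'b_2'=0$ on $X$, and the integral equals
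\[
\int_X(A_1+b_1')(A_2+b_2').
\]
Finally $\int_X(A_\nu+b'_\nu)h^c=\sfN_{k_\nu,\beta_\nu}(\mathbf c_\nu,c)$, which gives (i).
\end{proof}

\subsection{The reduced WDVV equations}

Define
\[
G(t,\sigma)=\sum\frac{\sigma^k}{k!\,l!}\,\sfN_{k,\beta}(c_1,\dots,c_l)\,t^{c_1}\cdots t^{c_l},
\qquad w=G_\sigma,
\qquad\widetilde F=G(t,-s)+st^0 .
\]

\begin{theorem}\label{thm-wdvv}
The series $\widetilde F$ satisfies \eqref{E1} and \eqref{E2} to all orders in $s$.
\end{theorem}

\begin{proof}
Equation \eqref{E1} is trivial if $b=0$ or $c=0$. The remaining equations are
\begin{align}
G_{bcn}/\deg X&=G_{bce}g^{ef}w_f-2\sigma w_\sigma w_{bc}+w_bw_c\qquad(b,c\geq1),\label{G1}\\
2w_n/\deg X&=w_eg^{ef}w_f-2\sigma w_\sigma^2 .\label{G2}
\end{align}
We compare the terms of degree $\beta$ in the coefficient of $\sigma^{k-1}$ in \eqref{G1}, and of $\sigma^{k-2}$ in \eqref{G2}. Assume first that $2k\leq d\beta+1$.

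On a common modification, let $K\subset K^+\subset K^{++}$ be the bundles obtained by requiring vanishing of order $2$, $1$, $0$ at $x_1$. Represent the insertion $h^n$ at $x_1$ by a general curve in $Y$. This curve misses the set $\Lambda$ of $p_2,\dots,p_k$. So $K^{++}\to L_{x_1}$ is surjective near the support, and there $\eu(K^{++})=dh\cdot\eu(K^+)$. Let $E_1$ be the zero divisor of the derivative map $K^+/K\to L_{x_1}\otimes T^*_{x_1}C$. We obtain
\begin{equation}\label{peel}
\sfN_{k-1,\beta}(n,\mathbf c)/\deg X=\int\eu(K^+)\,\Omega=\int\eu(K)\,(\psi_1-E_1)\,\Omega .
\end{equation}
Over $U$, the divisor $E_1$ lies where $x_1$ is on a contracted component. Near a two-branch map at $x_1$, the derivative map has image $(\xi_1,\xi_2)$. So $E_1$ has multiplicity one along that exceptional divisor.

By the topological recursion relation, $\psi_1$ is the sum of the boundary divisors of $\Mbar$ that separate $x_1$ from two chosen ordinary markings. Let these markings carry $h^b$ and $h^c$. We apply Proposition \ref{prop-bdry} to $\psi_1-E_1$.
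\begin{itemize}
\item The strict transforms give $G_{bce}g^{ef}w_f$.
\item Take two-branch maps at $x_i$, $i\neq1$, with $x_1$ on one branch and both chosen markings on the other. Both nodes separate, so the multiplicity is 2. These give $-2\sigma w_\sigma w_{bc}$.
\item Take two-branch maps at $x_1$. The multiplicity is $1-1=0$ if the chosen markings lie on the same branch, and $-1$ otherwise. These give $w_bw_c$.
\end{itemize}
This proves \eqref{G1}.

For \eqref{G2}, add \eqref{peel} to its analogue for $x_2$. The class $\psi_1+\psi_2$ is the sum of the boundary divisors separating $x_1$ from $x_2$ \cite[Theorem 1]{LP}. The strict transforms give $w_eg^{ef}w_f$. Two-branch maps at $x_1$ or $x_2$ have multiplicity zero. Those at another $x_i$, with $x_1$ and $x_2$ on different branches, have multiplicity 2 and give $-2\sigma w_\sigma^2$.

Now let $2k>d\beta+1$. The first equality in \eqref{peel} localizes the left sides on curves through $k$ general points. There are none, by the proof of Lemma \ref{lem-general}. On the right, the only terms not zero by convention are products of type (i) with $K_1=K_2=0$. For these $A_1=A_2=0$ in Step 2 above, so they equal $\int_Xb_1'b_2'=0$.
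\end{proof}

\section{Comparison with Gromov--Witten invariants}\label{sec-comp}

By (H1) and Theorem \ref{thm-wdvv}, $\widetilde F$ solves the WDVV equation on $H^*(X)$. We have $\widetilde F^{(0)}=F^{(0)}$, and so $\widetilde F^{(1)}=F^{(1)}$ by (H2). Put $u=F^{(1)}-F^{(1)}(0)$. We shall transform both potentials so that $u$ becomes a linear function. The equations are then easy to solve.

\subsection{An isotropic flat section}

\begin{lemma}\label{lem-flat}
Let $\sfa\leq n-2$. There is a series $v(t,z)\in\Ha[[t,z]]$ with
\[
z\partial_{t^c}v+h^c\star v=u_cv\quad(0\leq c\leq n),\qquad(v(0,0),1)=1,\qquad(v(0,-z),v(0,z))=0 .
\]
\end{lemma}

\begin{proof}
We first work on the $t^1$-axis. Let $\delta=\max d_i$. Replace $\nabla$ by $z\partial_{t^1}$ in \eqref{qde}. The resulting scalar equation has a solution
\[
\phi=q^{-1/\delta}\sum_{j\geq0}\phi_j(z^{\sfa}/q)^j,\qquad\phi_0=1,
\]
because the polynomial $\prod_{i,j}(x+j/d_i)$ vanishes at $-1/\delta$ and has no root below $-1$. The vectors $\nabla^j1$ with $0\leq j\leq n$ form a basis of $\Ha[q,z]$. Define $v$ by $(v(-z),\nabla^j1)=(z\partial_{t^1})^j\phi$. Then $\nabla v=0$, and $(v,1)=1$ at $t=z=0$.

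The pairing $(v(-z),v(z))$ is independent of $t^1$, and it lies in $q^{-2/\delta}\CC[q^{\pm1}][[z]]$. So it vanishes if $\delta\geq3$. If $\delta=2$, then $-1/2$ is a multiple root. There is then a second flat section $t^1v+v'$ with $v'\in q^{-1/2}\Ha[q^{\pm1}][[z]]$. Its pairing with $v(-z)$ is constant, which again forces $(v(-z),v(z))=0$.

Extend $v$ to a solution in $\Ha((z))[[t]]$. We must show that it has no pole at $z=0$. Let $I$ be the ideal of the axis, and suppose that $v$ is regular modulo $I^j$. Then $(h\star-u_1)v=-z\partial_{t^1}v$ is divisible by $z$ modulo $I^j$. The ambient algebra is generated by $h$, and $du$ is a character of it by \eqref{E1}. So $h^c\star-u_c$ is a multiple of $h\star-u_1$. Hence every $\partial_{t^c}v$ is regular modulo $I^j$, and $v$ is regular modulo $I^{j+1}$.
\end{proof}

Put $\Theta=v(0,0)$. There is $R(z)\in1+z\operatorname{End}(\Ha)[[z]]$ with
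\[
R(-z)^*R(z)=1,\qquad R(z)v(0,z)=\Theta .
\]
Indeed, suppose $v(0,z)\equiv\Theta+z^j\eta$ modulo $z^{j+1}$. We apply $\exp(z^jA)$, where $A^*=(-1)^{j+1}A$ and $A\Theta=-\eta$. For odd $j$ such an $A$ always exists. For even $j$ it exists because isotropy gives $(\Theta,\eta)=0$. Extend $R$ by the identity on the primitive cohomology.

\subsection{The comparison theorem}

\begin{theorem}\label{thm-comp}
If $k$ satisfies \eqref{range}, then $F^{(k)}=\widetilde F^{(k)}$.
\end{theorem}

\begin{proof}
For a cubic, $\sfN_{2,1}=1$ is the number of lines through two points, so (H2) applies. Now let $\sfa\leq n-2$, and let $\mathsf F$ be either $F$ or $\widetilde F$.

\textsc{Step 1}: transformation by $R$. We use Givental's loop group action \cite{Giv04}, in the form of a change of opposite subspace \cite{Bar}. Let $S=1+O(z^{-1})$ solve $z\partial_AS=S\circ(\partial_A\star)$ on $H^*(X)$, with $S=1$ at the origin. There is a unique factorization $RS=S'R'$, where $S'=1+S_1'/z+\cdots$ and $R'$ is regular in $z$. In the coordinates $S_1'1$, the operator $S_1'$ is the Hessian of a solution $\mathsf F'$ of the WDVV equation. The multiplication of vector fields is unchanged.

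The construction commutes with the monodromy group, so (H1) applies to $\mathsf F'$. The series $\mathsf F'^{(0)}$ depends only on $F^{(0)}$ and $R$. The construction is inverted by $R^{-1}$, and it preserves the ideal of the primitive variables. So $\mathsf F'$ modulo $s^{k+1}$ determines the Hessian of $\mathsf F$ up to order $2k-2$ in the primitive variables, and hence determines $\mathsf F^{(k)}$.

Restrict to the ambient locus. There $Sv=e^{u/z}v(0,z)$, so
\[
R'v=e^{u/z}S'^{-1}\Theta .
\]
The left side is regular in $z$, and the right side is $\Theta+O(z^{-1})$. So both equal $\Theta$, and $S_1'\Theta=u\Theta$. Pairing with $1$ shows that $u$ is the linear function $\tau=(\Theta,\cdot)$ of the new coordinates. On the primitive block, $S'=S=e^{u/z}$. Therefore $\mathsf F'^{(1)}=\tau$.

\textsc{Step 2}: $\mathsf F'^{(k)}=0$ for $k\geq2$ in the range \eqref{range}. Write $\mathsf F'=\mathsf F'^{(0)}+s\tau+\Psi$ and $y=\Psi_s$. By induction, assume $\Psi=s^k\varphi/k!+O(s^{k+1})$. By \eqref{range}, equations \eqref{E1} and \eqref{E2} hold modulo $s^{2k-2}$. All congruences below are modulo this power.

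Since $(\Theta,\Theta)=0$, equation \eqref{E2} reads $2\partial_\Theta y+y_eg^{ef}y_f+2sy_s^2\equiv0$. Hence
\begin{equation}\label{sq}
\partial_\Theta y\equiv-\frac{s^{2k-3}\varphi^2}{(k-2)!^2},\qquad\text{and so}\qquad\partial_\Theta\Psi\equiv0 .
\end{equation}
Take ambient vectors $A,B\in\Theta^\perp$. Subtracting from \eqref{E1} its value at $s=0$, we get
\[
\partial_\Theta\Psi_{AB}+\mathsf F'_{ABe}g^{ef}y_f+2sy_{AB}y_s\equiv y_Ay_B .
\]
With the product taken at $s=0$, this says
\begin{equation}\label{lin}
\partial_{A\star B}\,y\equiv0 .
\end{equation}

Along the original $t^1$-axis, the ambient algebra is $\CC[\epsilon]/(\epsilon^p)\oplus\CC^{\sfa}$ with $p=n+1-\sfa\geq3$. The character $du$ kills $\tilde h$. So $\Theta^\perp$ is the ideal $\mathfrak m=(\epsilon)\oplus\CC^{\sfa}$, and the common eigenvector $\Theta$ is a multiple of $\epsilon^{p-1}\in\mathfrak m^2$. By \eqref{sq} and \eqref{lin}, $\varphi$ vanishes on the axis.

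Moreover, $\varphi$ is killed by the unit, and by all fields $A\star B$ because of \eqref{lin}. Along the axis these fields span a complement to the tangent vector $h$. Hence $\varphi=0$.

So $F$ and $\widetilde F$ have the same transform modulo $s^{k+1}$, and the theorem follows from Step 1.
\end{proof}

\subsection{Cubic hypersurfaces}

\begin{corollary}\label{cor-cubic}
For a cubic of dimension $n\geq4$ we have $F^{(n+1)}(0)=0$. For $n=4$ and $k=3j+2$, the number $(-1)^kF^{(k)}(0)$ counts rational curves of degree $2j+1$ through $k$ general points of $\PP^5$. It is positive unless $k=5$.
\end{corollary}

\begin{proof}
We have $\beta(n+1)=n-1$. A connected curve of degree $n-1$ spans at most a $\PP^{n-1}$. So it cannot contain $n+1$ general points, and $Z$ is empty.

For $n=4$ the bundle $K$ has rank $3(2j+1)+1-2k=0$. So $\sfN_{k,2j+1}$ is the stated count. It equals 1 for $j=0$. For $j\geq2$ it is positive by the interpolation theorem for rational curves, due to Sacchiero and Ran. That theorem says that for $\beta\geq N$, a rational curve of degree $\beta$ in $\PP^N$ passes through $k$ general points if $(N-1)k\leq(N+1)\beta+N-3$ \cite[Corollary 1.4]{ALY}.
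\end{proof}

\begin{example}
For the cubic fourfold, Hu's computer calculation gives $F^{(2)}(0)=1$, $F^{(5)}(0)=0$ and $F^{(8)}(0)=1$ \cite[\S10.3]{Hu}. These values agree with the corollary. There is one line through two points, no twisted cubic through five general points, and one rational normal quintic through eight.
\end{example}

\section{Integrality}\label{sec-int}

\begin{theorem}\label{thm-int}
For every non-exceptional $X$ and every $k\geq2$, all derivatives of $F^{(k)}$ at the origin, including $F^{(k)}(0)$, are integers.
\end{theorem}

For odd $n$ the argument of \cite[\S10.4]{Hu} applies: genus 0 invariants of Fano manifolds with integral insertions are integers \cite{Ruan}, and $H^n(X,\mathbb Z)$ has a symplectic basis. For even $n$ the theorem follows from Theorem \ref{thm-comp} and the next proposition. As in \cite{Ruan}, the idea is that a single-valued perturbation misses all maps with automorphisms.

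\begin{proposition}
For $k\geq2$ we have $\sfN_{k,\beta}(\mathbf c)\in\mathbb Z$.
\end{proposition}

\begin{proof}
Assume \eqref{dim}, and put
\[
\mathcal E=V'\oplus\bigoplus_i\mathrm{ev}_{x_i}^*\mathcal O(1)^{\oplus(n+1)}\oplus\bigoplus_j\mathrm{ev}_{y_j}^*\mathcal O(1)^{\oplus c_j}.
\]
Stratify $U$ by the decorated dual graph and by the order of the automorphism group.

\textsc{Step 1}: a dimension inequality. Let $f$ lie in a stratum $\mathcal S$ and have automorphism group $\Gamma$. We claim that, unless $C$ is smooth and $\Gamma$ is trivial,
\begin{equation}\label{ineq}
\dim\mathcal S<\dim(K_f^0\oplus\mathcal E_f)^\Gamma .
\end{equation}
Root the dual tree at $x_1$. No automorphism exchanges the two branches of a node, so $\bar C=C/\Gamma$ is a nodal tree. The stabilizer of a component fixes the special point facing the root, so it acts through a cyclic group of rotations. Call a branch point of $C\to\bar C$ \emph{free} if it is neither a node nor a marking. Each component of $\bar C$ has at most one free branch point.

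Let $\bar C$ have degree $\bar\beta$, with $\bar\nu$ nodes, $\bar b$ free branch points, and $\bar\jmath_i$ branches at $x_i$. Taking $\Gamma$-invariants in the tangent space of the dual graph stratum gives
\[
\dim\mathcal S=(n+r+1)\bar\beta+n+r-3+k+l-\bar\nu+\bar b .
\]
Invariant sections are sections on $\bar C$. Hence
\[
\dim(V'_f)^\Gamma=\sum_{i\geq2}(d_i\bar\beta+1),\qquad\dim(K^0_f)^\Gamma\geq d\bar\beta+1-\sum_i(1+\bar\jmath_i).
\]
By \eqref{dim}, the left side of \eqref{ineq} minus the right side is at most
\begin{equation}\label{excess}
\big(\bar b-\sfa(\beta-\bar\beta)\big)+\Big(\sum_i(\bar\jmath_i-1)-\bar\nu\Big).
\end{equation}

We show that $\bar b\leq\beta-\bar\beta$. For each component with a free branch point, choose a component of positive degree among itself and its descendants. One exists by stability, since the descendants are moved by the rotation and so carry no marking. If a component is chosen $i$ times, then $C\to\bar C$ has degree at least $2^i\geq i+1$ over it. Summing over components gives the bound.

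So the first term of \eqref{excess} is non-positive. If $C$ is reducible, the second term is negative, because a contracted subcurve with $\bar\jmath_i$ branches accounts for $\bar\jmath_i$ nodes. If $C$ is smooth, then $\Gamma$ fixes $x_1$ and $x_2$, so $\bar b=0$. The first term is then negative unless $\Gamma$ is trivial. This proves \eqref{ineq}.

\textsc{Step 2}: perturbation. The equations of $Y$ and of general linear spaces give a section $\mathfrak s_0$ of $\mathcal E$. Let $Z_0$ be the open and closed part of its zero locus where $f(x_i)=p_i$ for all $i$. By Lemma \ref{lem-general}, $Z_0$ has a compact neighbourhood $U_0\subset U$ that contains no other zeros. Then $\sfN_{k,\beta}(\mathbf c)$ is the Euler number of $K\oplus\mathcal E$ over the preimage of $U_0$ in $\Mt$, relative to the section $(0,\mathfrak s_0)$.

Choose finitely many invariant local holomorphic sections of $\mathcal K\oplus\mathcal E$, multiplied by cut-off functions, whose values span $(K^0_f\oplus\mathcal E_f)^\Gamma$ at every $f\in U_0$. This is possible because the push-forward of $\mathcal K\oplus\mathcal E$ to the coarse moduli space is coherent, and taking invariants is exact. Add a small general linear combination of them to $(0,\mathfrak s_0)$.

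By Sard's theorem and \eqref{ineq}, the new section vanishes only at maps with smooth domain and no automorphisms, and it is transverse there. By Lemma \ref{lem-local}(i) it pulls back to a continuous section of $K\oplus\mathcal E$ on $\Mt$. The Euler number is therefore a signed count of points.
\end{proof}

\section{Positivity}\label{sec-pos}

\subsection{An enumerative criterion}

\begin{proposition}\label{prop-enum}
Assume \eqref{dim}. Let $Y$ be smooth, and let $W$ be a form of degree $d$ that is singular at distinct points $p_1,\dots,p_k\in Y$. Fix linear spaces of codimensions $c_1,\dots,c_l$. Suppose that:
\begin{enumerate}
\item[(i)] every map in $Z$ has all slacks at least $-1$;
\item[(ii)] the maps in $Z$ that lie in $\{W=0\}$ and send each $y_j$ into the $j$-th linear space are finite in number and have smooth domains.
\end{enumerate}
Then $\sfN_{k,\beta}(\mathbf c)$ is the number of the maps in (ii), counted with positive multiplicities.
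\end{proposition}

\begin{proof}
By (i), $Z\subset U$. For $f\in Z$ we have $f^*W\in K^0_f$. So $W$ defines a section of $K$ over the reduced preimage of $Z$ in $\Mt$, and the integral localizes at the maps in (ii). Near each of them $\Mt=\Mbar$ is smooth, and the map is an isolated zero of a local holomorphic section of $K\oplus\mathcal E$. Its contribution is therefore positive.
\end{proof}

\subsection{Two singular models}

For the rest of the paper assume
\[
d\neq3,\qquad n/2+2d\leq\sfa\leq n-2 .
\]
Then $n\geq12$, and $\alpha:=\sfa-2d\geq n/2$. Put $d'=\lfloor d/2\rfloor$ and $d''=d-d'$. Since $d\neq3$, we have $2d'-d''\geq1$.

Consider systems of $r+5$ forms
\[
\Phi=(P_1,P_2,P_3,Q_1,Q_2,Q_3,W_2,\dots,W_r),\qquad\deg P_i=d',\quad\deg Q_i=d'',\quad\deg W_i=d_i .
\]
Let $Y=\{W_2=\dots=W_r=0\}$, and let $\Sigma=\{\Phi=0\}$, which has dimension $n-5$. We need two cases.
\begin{enumerate}
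\item[(I)] $\Phi$ is general. Put $X_0=Y\cap\{P_1Q_1+P_2Q_2+P_3Q_3=0\}$. It has multidegree $\mathbf d$ and is singular along $\Sigma$.
\item[(II)] $\Phi$ is general among the systems that vanish at a fixed point $p_0$ and have one prescribed member singular at $p_0$. This member is $Q_2$ if $d\geq4$, and $W_2$ if $d=2$. Put $D=Y\cap\{P_1=Q_2=0\}$. It has dimension $n-1$ and index $\sfa$.
\end{enumerate}

For $v\in\CC^{n+r+1}$, let $\kappa(v)$ be the corank of $d\Phi(v)$, and put
\[
T(v)=\{v':\Phi(v+zv')=\Phi(v)\text{ for all }z\}.
\]

\begin{lemma}\label{lem-lines}
In both cases, for $[v]\in Y$ we have $\kappa(v)\leq1$ and $\dim T(v)=\alpha+\kappa(v)$. The locus $\{\kappa=1\}\subset Y$ has dimension at most 6. It misses $\Sigma$ in case (I), and it meets $\Sigma$ only at $p_0$ in case (II).
\end{lemma}

\begin{proof}
The last assertion is Bertini's theorem. Let $[v]\neq p_0$. Take coordinates $\zeta_i$ in which $[v]$ and $p_0$ are the first two coordinate points. To a member of $\Phi$ of degree $e$ we may add $\zeta_0^{e-j}\chi$, where $\chi$ is any form of degree $1\leq j\leq e$ in $\zeta_2,\dots,\zeta_{n+r}$. This adds $\chi(v')$ to the coefficient of $z^j$ in the equation of $T(v)$, and it leaves the lower coefficients unchanged.

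Taking $j=1$, we see that the condition $\kappa(v)\geq i$ has codimension at least $i(n-6+i)$ in the space of systems. As $\dim Y=n+1$, this gives the claims on $\kappa$.

Now impose the equations with $j\geq2$ one at a time, in order of increasing $j$. Before each step the cone has pure dimension at least $\alpha+1$. So each component projects to a cone of dimension at least $\alpha-1$ in the variables of $\chi$. Vanishing on that component imposes at least $\binom\alpha2>n+1$ conditions on $\chi$. Hence for general $\Phi$ every step is a proper intersection, for all $[v]\in Y$. At $p_0$ we have $\kappa=1$, and the same argument applies to the equations with $j\geq2$.
\end{proof}

The reduction from curves to lines in large index goes back to Harris, Roth and Starr \cite{HRS}. We carry it out by a degeneration of the equations.

\begin{lemma}\label{lem-chain}
Let $[v]\in Y$ and $\gamma(z)=v+\gamma_1z+\dots+\gamma_bz^b$. Every fibre of the map $(\gamma_1,\dots,\gamma_b)\mapsto\Phi(\gamma(z))$ has dimension at most $\alpha b+\kappa(v)$.
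\end{lemma}

\begin{proof}
Rescaling $z$ contracts the source to the origin. So it suffices to treat the fibre over the constant $\Phi(v)$. Put $\gamma_0=v$, and give $\gamma_j$ the weight $j^2$. Let $\phi$ be a member of degree $e$, and let $1\leq i\leq e$. By strict convexity, the lowest weight part of the coefficient of $z^{ej+i}$ in $\phi(\gamma)$ is the coefficient of $z^i$ in $\phi(\gamma_j+z\gamma_{j+1})$. So the dimension of the fibre is at most the dimension $\delta_b(v)$ of the space of chains with $\gamma_{j+1}\in T(\gamma_j)$.

In such a chain, each $\gamma_j$ with $j\geq1$ lies in the cone $T(0)$ over $\Sigma$. This cone has dimension $n-4\leq2\alpha$. We show by induction on $b$ that
\[
\delta_b(v)\leq\alpha b+\kappa(v),\qquad\delta_b(0)\leq\alpha(b+1).
\]
Chains with $\gamma_1=0$ have dimension at most $\alpha b$. Those with $[\gamma_1]=p_0$ have dimension at most $\alpha(b-1)+2$. For all others $\kappa(\gamma_1)=0$, and the dimension is at most $\dim T(v)+\alpha(b-1)$. Lemma \ref{lem-lines} completes the induction.
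\end{proof}

Let $\mathcal X$ denote $X_0$ or $D$. Call a point of $\mathcal X$ \emph{bad} if $\kappa=1$ there or, in case (I), if it lies on $\Sigma$. The bad locus is closed, of codimension at least 2.

\begin{lemma}\label{lem-pointed}
Let $x\in\mathcal X$ and $j\leq b$. Consider maps $\PP^1\to\mathcal X$ of degree $b$, with one marked point sent to $x$ and $j$ further marked points sent into $\Sigma$. They form a family of dimension at most $\sfa b-2-3j$. If $x$ is bad, the bound is one larger.
\end{lemma}

\begin{proof}
Write the map as $\gamma(z)$ with $[v]=x$, and fix the marked points $z_1,\dots,z_j\in\CC^*$. The polynomials $P_i(\gamma)$ and $Q_i(\gamma)$ are divisible by $\prod(z-z_i)$. The quotients have degrees at most $A=d'b-j$ and $B=d''b-j$, and their constant terms are prescribed. Note that $0\leq A\leq B\leq2A$.

We claim that the quotients vary in a set of dimension at most $2(A+B)$, or $2(A+B)+1$ if $x\in\Sigma$ in case (I). The lemma then follows from Lemma \ref{lem-chain}, after adding $j$ for the points $z_i$ and subtracting 2 for reparametrization.

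In case (II) two of the six quotients vanish, and the other four range over an affine space of dimension $2(A+B)$.

In case (I), let $\mathcal Q(A,B)$ be the space of pairs of triples of binary forms, of degrees $A$ and $B$, with $P\cdot Q=0$. We show that
\[
\dim\mathcal Q(A,B)\leq2(A+B)+5\qquad\text{if }A,B\geq-1\text{ and }A-1\leq B\leq2A+2 .
\]
The locus $P=0$ has dimension $3B+3$, which is within the bound. The nonzero triples $P$ with a common factor of degree $i$ form a set of dimension $3A+3-2i$. For them the linear map $Q\mapsto P\cdot Q$ has rank $A+B+1-i$. This proves the bound.

The group $\mathrm{GL}_3\times\CC^*$ has four orbits on the possible constant terms. Over the open orbit, the fibres have dimension at most $\dim\mathcal Q(A,B)-5$. Over the other three, they have dimensions at most $\dim\mathcal Q(A-1,B)-3$, $\dim\mathcal Q(A,B-1)-3$ and $\dim\mathcal Q(A-1,B-1)$. The last case is $x\in\Sigma$. This proves the claim.
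\end{proof}

\begin{lemma}\label{lem-trees}
Let $p_1,\dots,p_k\in\Sigma$ be general. Consider connected unions of non-constant maps $\PP^1\to\mathcal X$, of total degree $\beta$, that pass through these points and, in case (II), through $p_0$. They form a family of dimension at most
\[
\sfa\beta+n-3-k(n-2)\ \text{ in case (I)},\qquad\sfa\beta-1-k(n-2)\ \text{ in case (II)}.
\]
The unions with two or more components satisfy the strict inequality. Moreover, a map $\PP^1\to\mathcal X$ of degree $b\leq\beta$ passes through at most $b$ of the points $p_1,\dots,p_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-pointed}, the maps through a given point with $b$ further points on $\Sigma$ have dimension at most $\sfa b-1-3b<b\dim\Sigma$. This proves the last assertion. So Lemma \ref{lem-pointed} applies to every component.

Order the components so that each meets an earlier one. In case (II), start with a component through $p_0$. Mark each $p_i$ on the first component that contains it. We count dimensions with the $p_i$ varying in a dense open subset of $\Sigma^k$. Write $b$ and $j$ for the degree and the number of marked points of a component.

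In case (I), add a moving marked point to the first component and apply Lemma \ref{lem-pointed}. The first component then varies in dimension at most $\sfa b+n-3-3j$. The inequality is strict if it lies in the bad locus.

In case (II), the first component varies in dimension at most $\sfa b-1-3j$. This is again strict if it lies in the bad locus. Indeed, the curves $\gamma$ in the cone over the bad locus form a closed set, invariant under rescaling $z$. On this set, the fibre over $0$ in Lemma \ref{lem-chain} consists of polynomial multiples of $v$, by Lemma \ref{lem-lines}. So all its fibres have dimension at most $b$.

Each later component is attached at a point of the earlier ones. It therefore adds at most $\sfa b-3j$ to the dimension. The second component adds at most $\sfa b-1-3j$, unless the first lies in the bad locus. Summing, and subtracting $k\dim\Sigma=k(n-5)$, gives the result.
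\end{proof}

\subsection{Non-negativity}

\begin{theorem}\label{thm-nonneg}
Under the assumptions of this section, $\sfN_{k,\beta}(\mathbf c)\geq0$. If $\beta\geq1$, all $c_j\geq1$ and \eqref{dim} holds, it counts the rational curves of degree $\beta$ in $X_0$ that pass through $k$ general points of $\Sigma$ and meet general linear spaces of codimensions $c_j$. The multiplicities are positive.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{prop-enum}. An irreducible rational curve in $Y$ of negative slack would lie in $X_0$, by B\'ezout's theorem. This contradicts the last assertion of Lemma \ref{lem-trees}, so (i) holds.

Meeting a general linear space of codimension $c$ lowers the dimension of a family of curves by $c-1$. By \eqref{dim} and Lemma \ref{lem-trees}, finitely many curves remain, each with one non-constant component. A contracted component would force two constraints to be met at the same point of that component, which costs a further dimension. So (ii) holds.
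\end{proof}

\subsection{Non-vanishing}

If $\sfa=n-2$, no $k$ is admissible. So let $\sfa\leq n-3$, and put $n'=n-1$. Then $\sfa\leq n'-2$. Hence Section \ref{sec-N} applies to the multidegree of $D$, with its linear equations omitted and its singular equation placed first. Let $\omega(\mathbf c)$ denote the number $\sfN_{1,\beta}(\mathbf c)$ for this multidegree, where $\sfa\beta=1+\sum(c_j-1)$.

Apply Lemma \ref{lem-trees} in case (II), with $k=0$. The proof of Theorem \ref{thm-nonneg} shows that $\omega(\mathbf c)$ counts curves in $D$ through $p_0$, with positive multiplicities. Write $n'^{\,[j]}$ for $j$ copies of $n'$.

\begin{lemma}\label{lem-exist}
Suppose that $1\leq c\leq n'-1$, $j\geq0$, and $\sfa$ divides $c+j(n'-1)$. Then $\omega(c,n'^{\,[j]})>0$.
\end{lemma}

\begin{proof}
At $\sigma=0$, equation \eqref{G2} reads $2w_{n'}=\sum_{c'=1}^{n'-1}w_{c'}w_{n'-c'}$. All coefficients are non-negative. So for $j\geq1$,
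\begin{equation}\label{super}
\omega(c,n'^{\,[j]})\geq\omega(c,c')\,\omega(n'-c',n'^{\,[j-1]}).
\end{equation}
By Example \ref{ex-lines}, $\omega(\sfa)>0$, and $\omega(c,c')>0$ if $c+c'=\sfa+1$.

We claim that also $\omega(c,c')>0$ if $c+c'=2\sfa+1$ and $c,c'\leq n'$. Put $c_0=2\sfa+1-n'$. By \eqref{super},
\[
\omega(c_0,n')\geq\omega(c_0,n'-\sfa)\,\omega(\sfa)>0 .
\]
So for some irreducible family of conics $C$ through $p_0$, the closure $\mathcal T$ of $\bigcup C\times C$ in $\PP\times\PP$ has dimension $2\sfa+1$ and satisfies $h_1^{c_0}h_2^{n'}\cdot\mathcal T>0$. By symmetry, $h_1^{n'}h_2^{c_0}\cdot\mathcal T>0$. The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} bound each intermediate number $h_1^ch_2^{c'}\cdot\mathcal T$ from below by a geometric mean of these two. This proves the claim.

Now use induction on $j$. If $j=0$, then $c=\sfa$, because $2\sfa>n'$. If $j\geq1$, choose $1\leq c'\leq\sfa$ such that $\sfa$ divides $c+c'-1$. Then $c+c'-1$ is $\sfa$ or $2\sfa$, and both factors in \eqref{super} are positive.
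\end{proof}

\begin{theorem}\label{thm-strict}
Under the assumptions of this section, $\sfN_{k,\beta(k)}>0$ whenever $k\geq2$ and $\beta(k)\in\mathbb Z$.
\end{theorem}

\begin{proof}
Put $\beta=\beta(k)$. Then $\sfa\beta=1+(k-1)(n'-1)$, so $\beta\geq k$. We find an isolated curve on a degenerate model and then deform it.

\textsc{Step 1}: a curve in $D$. By Lemma \ref{lem-exist} with $c=1$, a curve of degree $\beta$ in $D$ passes through $p_0$ and $k-1$ general points. By properness, a stable map exists through $p_0$ and any $k-1$ points of $D$. Take general points $p_1,\dots,p_{k-1}\in\Sigma$. By Lemma \ref{lem-trees} there are finitely many such maps, all with smooth domain. Let $\gamma$ be one of them.

Let $\bar P_i$ and $\bar Q_i$ be the binary forms obtained from $P_i(\gamma)$ and $Q_i(\gamma)$ by removing one zero at each of the $k$ marked points. We may assume that $\bar P_2$ and $\bar Q_1$ are nonzero and coprime, and that $\bar Q_1$ does not vanish at the marked point $x_0$ over $p_0$. Indeed, failure is a proper closed condition on the affine space used in Lemma \ref{lem-pointed}, so it lowers the bound of Lemma \ref{lem-trees} to $-1$.

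\textsc{Step 2}: the curve is isolated. If $d=2$, replace $W_2$ by $W_2+Q_2\zeta^{d_2-1}$, where $\zeta$ is a coordinate that is nonzero at $p_0$. This changes neither $D$ nor $\Sigma$. In all cases $Y$ is now smooth at the $k$ points, and $Q_2|_Y$ vanishes to order two at $p_0$. Put
\[
X_\varepsilon'=Y\cap\{P_1Q_1+P_2Q_2+\varepsilon P_3Q_3=0\}.
\]
Then $D\subset X_0'$. Consider a map to $X_0'$ near $\gamma$, through the same $k$ points. It satisfies $\bar P_1\bar Q_1=-\bar P_2\bar Q_2$. By coprimality, $\bar P_1=\mu\bar P_2$ and $\bar Q_2=-\mu\bar Q_1$ for a constant $\mu$. At $x_0$ the form $\bar Q_2$ vanishes and $\bar Q_1$ does not, so $\mu=0$. The map therefore lies in $D$. Hence $\gamma$ is an isolated solution on $X_0'$.

\textsc{Step 3}: deformation. Let $\mathcal P$ be the space of tuples $(\Phi,\varepsilon,p_0,\dots,p_{k-1})$ with $\dim\Sigma=n-5$ and all $p_i\in\Sigma$. It is flat over the space of pairs $(\Phi,\varepsilon)$, with irreducible general fibre. So it is irreducible.

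Near $\gamma$, the solutions are cut out in $\mathcal P\times\Mbar$ by $\dim\Mbar$ equations. Since $\gamma$ is isolated in its fibre, a component of the solution space dominates $\mathcal P$. For $\varepsilon\neq0$ we absorb $\varepsilon$ into $P_3$. So a general model of type (I) contains a curve of degree $\beta$ through $k$ general points of $\Sigma$. Theorem \ref{thm-nonneg} completes the proof.
\end{proof}

\end{document}
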